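\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\To{\Rightarrow}
\renewcommand{\:}{\colon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Fine shape, map excision and convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov showed that for (co)homology theories on closed pairs of metrizable spaces, map excision
is equivalent to fine shape invariance.
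We give a short self-contained proof of his theorem.

The main step is to replace the point-inverses of a relative homeomorphism by their closed convex hulls.
The resulting map is a fine shape equivalence for a simple reason: its inverse is given by
Dugundji's extension formula, and the one homotopy that is needed is linear.
\end{abstract}

\maketitle

\section{Introduction}

One would like the homology of a closed pair $(X,A)$ to depend only on the complement $X\but A$
and on the way in which it approaches $A$.
The Eilenberg--Steenrod axioms do not guarantee this, and so they are often supplemented by
the {\it map excision axiom} of Wallace \cite{Wa} and Milnor \cite{Mi}.
Let us call a map of closed pairs $(X,A)\to(Y,B)$ a {\it relative homeomorphism} if it takes
$X\but A$ homeomorphically onto $Y\but B$.
The axiom requires every relative homeomorphism which is a closed map to induce isomorphisms in all degrees.

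One can also strengthen the homotopy axiom.
A theory is {\it fine shape invariant} if the functor $X\mapsto H_*(X)$ (or $H^*(X)$) factors through
the functor from the homotopy category of metrizable spaces to Melikhov's fine shape category \cite{M-I},
whose definition is recalled in \S\ref{category}.
These two strengthenings turn out to be the same \cite[Theorem 3]{M-I}.
The purpose of this note is to give a simpler proof of this fact.

\subsection{The results}

Let $Y$ be a metrizable space, $E$ a normed vector space and $Z$ a subset of $Y\x E$.
Let us write $Z_y=\{e\in E\mid (y,e)\in Z\}$.
We call the projection $p\:Z\to Y$ a {\it convex projection} if
\begin{itemize}
\item each $Z_y$ is nonempty, compact and convex;
\item for each $y\in Y$ and $\eps>0$, the closed $\eps$-neighborhood of $Z_y$ contains $Z_{y'}$
for all $y'$ sufficiently close to $y$.
\end{itemize}

\begin{maintheorem}\label{main}
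For a (co)homology theory%
\footnote{That is, a theory satisfying the exactness, homotopy and excision axioms of \cite{ES}.
Excision is assumed only in its weak form: an open set $U$ can be removed from $(X,A)$ if
$\Cl U\subset\Int A$. Neither the dimension axiom nor any additivity is assumed.}
$H$ on closed pairs of metrizable spaces the following are equivalent:
\begin{enumerate}
\item $H$ satisfies the map excision axiom;
\item $H$ is fine shape invariant;
\item every convex projection induces an isomorphism on $H$.
\end{enumerate}
\end{maintheorem}

The equivalence of (1) and (2) is Melikhov's theorem.
Condition (3), a weak form of the Vietoris--Begle theorem, is inserted because it shortens the proof.
We prove (1)$\To$(2) in \S\ref{sufficiency} and (3)$\To$(1) in \S\ref{necessity}.
The implication (2)$\To$(3) is immediate from the following result, proved in \S\ref{convex-section}.

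\begin{maintheorem}\label{convex}
Every convex projection is a fine shape equivalence.
\end{maintheorem}

\subsection{Earlier work}

For compacta, where fine shape is strong shape, the equivalence of (1) and (2) goes back to Mrozik \cite{Mr}.
The only previous proof of the general case that I know of is the one in \cite{M-I}.

The longer half of that proof is (2)$\To$(1).
It begins by constructing fine shape morphisms from approaching maps between pairs whose ambient spaces
are not absolute retracts \cite[\S3.3]{M-I}.
This involves mapping telescopes of neighborhoods, a controlled extension lemma, and the fact that
extended telescopes of ANRs are ANRs.
The construction is then applied to a partial metric mapping cylinder of the given map \cite[\S3.6]{M-I}.
Our argument needs none of this.
Once the cylinder is replaced by the fiberwise convex hull, an ambient absolute retract can be written down
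directly, and the definition of fine shape can be checked in it.

Our proof of (1)$\To$(2) keeps Melikhov's idea of inverting the projection of a graph
\cite[\S\S3.4--3.5]{M-I}, which for multi-valued maps goes back to Eilenberg and Montgomery \cite{EM}.
We make two changes.
The graph is completed by a product of subspaces rather than by taking the closure, and functoriality
is read off from one identity.
Also, a mapping cylinder replaces the base points used in \cite{M-I}; as a result,
homotopy invariance becomes a formal consequence of functoriality.

Several other ingredients are borrowed.
Lemma \ref{extension} is standard (compare \cite[\S2.5]{M-I}).
Lemma \ref{perfect} is a version of Va\u{\i}n\v{s}te\u{\i}n's lemma on closed maps \cite{Va}, and its
part (b) is proved by the argument that is applied to graphs in \cite[\S3.4]{M-I}; here it serves both implications.
The map $\sigma$ in \S\ref{convex-section} is given by Dugundji's formula \cite{Du}, and averaging of this kind
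is a familiar way to approximate upper semi-continuous maps with convex values (see \cite{Ce}).
The proof of Lemma \ref{closed} uses the usual double mapping cylinder.
Other results on maps that are fine shape equivalences can be found in \cite{M-III} (certain cell-like perfect maps)
and in \cite{Ze} (closed embeddings); they are not used here.

\subsection{Conventions}

Spaces are metrizable, maps are continuous, pairs are closed, and $I=[0,1]$.
A map is {\it perfect} if it is closed and has compact point-inverses.
We write the proofs for homology; for cohomology one reverses all homomorphisms.
Besides the five lemma and the exact sequence of a triple, we use only the following classical facts
(see \cite{Sa} for the first three).
\begin{itemize}
\item (Kuratowski--Wojdys\l awski) Every space is homeomorphic to a closed subset of a convex subset of a Banach space.
\item (Dugundji) Convex subsets of normed vector spaces are absolute extensors.
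In view of the previous fact, absolute retracts are then the same as absolute extensors.
\item (Stone) Every open cover of a space has a subordinate locally finite partition of unity.
\item (Mazur \cite{Ma}) In a Banach space, the closed convex hull of a compact set is compact.
\end{itemize}

\section{Fine shape}

\subsection{The category}\label{category}

This subsection recalls the definitions of \cite[\S2]{M-I}.

Given pairs $(M,X)$ and $(N,Y)$, a map $f\:M\but X\to N\but Y$ is {\it approaching} if every sequence in
$M\but X$ that converges to a point of $X$ has a subsequence whose image converges to a point of $Y$.
In this case we write $f\:(M,X)\leadsto(N,Y)$.
Compositions of approaching maps are approaching.
An {\it approaching homotopy} is an approaching map $(M\x I,\,X\x I)\leadsto(N,Y)$.
Let us call a map of pairs $F\:(M,X)\to(N,Y)$ {\it strict} if $F^{-1}(Y)=X$.
Its restriction $F^\circ\:M\but X\to N\but Y$ is then approaching.

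We call $(M,X)$ a {\it Z-pair} if $M$ is an absolute retract and $X$ is a Z-set in it, that is, there is
a homotopy $h_t\:M\to M$ with $h_0=\id$ and $h_t(M)\subset M\but X$ for $t>0$.
Every space $X$ occurs in a Z-pair, for instance in $(K\x I,\,X\x\{0\})$, where $K$ is a convex set
containing $X$ as a closed subset.

\begin{lemma}\label{extension}
Let $(N,Y)$ be a Z-pair and $(W,C)$ any pair.
Then every map $C\to N$ has an extension $F\:W\to N$ such that $F(W\but C)\subset N\but Y$.
\end{lemma}

\begin{proof}
Take any extension $F'\:W\to N$ and any map $\delta\:W\to I$ with $\delta^{-1}(0)=C$, and set
$F(w)=h_{\delta(w)}\big(F'(w)\big)$.
\end{proof}

Thus for Z-pairs $(M,X)$ and $(N,Y)$, every map $X\to Y$ has a strict extension $M\to N$.
Strict extensions of homotopic maps are joined by a strict homotopy, by the case
$(W,C)=(M\x I,\ X\x I\cup M\x\partial I)$ of the lemma.

A {\it fine shape morphism} $X\to Y$ is represented by an approaching map of Z-pairs $f\:(M,X)\leadsto(N,Y)$.
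Another such map $f'\:(M',X)\leadsto(N',Y)$ represents the same morphism if $J_Y^\circ f$ and $f'J_X^\circ$
are joined by an approaching homotopy, where $J_X\:M\to M'$ and $J_Y\:N\to N'$ are strict extensions of
$\id_X$ and $\id_Y$.
Morphisms are composed by composing representatives.
The functor from the homotopy category sends the class of $\phi\:X\to Y$ to the class of $F^\circ$, where $F$
is any strict extension of $\phi$.
If this morphism is invertible, $\phi$ is called a {\it fine shape equivalence}.

\subsection{Convex projections}\label{convex-section}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $p\:Z\to Y$ be a convex projection, where $Z\subset Y\x E$.
We may assume that $Y\ne\emptyset$.
Let us choose a Z-pair $(N,Y)$ and a metric $d$ on $N$, and let
\[M=Z\cup\big((N\but Y)\x E\big)\subset N\x E.\]
This is an absolute extensor: to extend a map into $M$, extend its first coordinate by Lemma \ref{extension}
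and its second coordinate by Dugundji's theorem.
The projection $\pi\:M\to N$ extends $p$ and satisfies $\pi^{-1}(Y)=Z$, and the homotopy $h_t\x\id_E$ takes
$M$ into $M\but Z$ for $t>0$.
Thus $(M,Z)$ is a Z-pair, and $p$ is represented by the product projection $\pi^\circ\:(N\but Y)\x E\to N\but Y$.

For each $y\in Y$ pick any point $e_y\in Z_y$.
The open sets
\[U_y=\{n\in N\but Y\mid d(n,y)<2d(n,Y)\},\qquad y\in Y,\]
cover $N\but Y$.
Let $(\lambda_y)$ be a subordinate locally finite partition of unity, and define $\sigma\:N\but Y\to E$ by
$\sigma(n)=\sum_y\lambda_y(n)e_y$.
We claim that
\begin{itemize}
\item[($*$)] if $n_k\in N\but Y$ and $n_k\to y\in Y$, then a subsequence of $\big(\sigma(n_k)\big)$ converges
to a point of $Z_y$.
\end{itemize}
Indeed, if $\lambda_{y'}(n_k)\ne0$, then $d(y',y)\le 2d(n_k,Y)+d(n_k,y)\le 3d(n_k,y)$.
So, given $\eps>0$, for large $k$ all the points $e_{y'}$ that contribute to $\sigma(n_k)$ lie in
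the closed $\eps$-neighborhood of $Z_y$.
This neighborhood is convex, so it contains $\sigma(n_k)$.
Thus the distance from $\sigma(n_k)$ to the compact set $Z_y$ tends to zero, which proves ($*$).

By ($*$) the section $s(n)=\big(n,\sigma(n)\big)$ of $\pi^\circ$ is an approaching map $(N,Y)\leadsto(M,Z)$.
We have $\pi^\circ s=\id$, and $\id$ is joined to $s\pi^\circ$ by the linear homotopy
\[G(n,e,t)=\big(n,\ (1-t)e+t\sigma(n)\big)\]
of $(N\but Y)\x E$.
Suppose that $(n_k,e_k,t_k)\to(y,e,t)\in Z\x I$.
By ($*$), along a subsequence $\sigma(n_k)\to e'\in Z_y$, and then
$G(n_k,e_k,t_k)\to\big(y,\,(1-t)e+te'\big)$.
This point lies in $Z$ since $Z_y$ is convex.
Hence $G$ is an approaching homotopy.
\end{proof}

\section{Map excision}

\subsection{Relative homeomorphisms}

Let us call a relative homeomorphism $f\:(X,A)\to(Y,B)$ {\it excisive} if the inverse homeomorphism
$g\:Y\but B\to X\but A$ is approaching.

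\begin{lemma}\label{perfect}
Let $f\:(X,A)\to(Y,B)$ be a relative homeomorphism and let $X'=\Cl(X\but A)$.

(a) If $f$ is closed, then it is excisive.

(b) If $f$ is excisive, then $f|_{X'}\:X'\to Y$ is perfect.
\end{lemma}

\begin{proof}[Proof. (a)]
Let $y_k\in Y\but B$ converge to $b\in B$, and let $S$ be the set of all the points $g(y_k)$.
The set $f(\Cl S)$ is closed, so $b=f(a)$ for some $a\in\Cl S$.
Then $a\in A$, so $a\notin S$, and hence $a$ is the limit of a subsequence of $\big(g(y_k)\big)$.
\end{proof}

\begin{proof}[(b)]
It suffices to show that if $x_k\in X'$ and $f(x_k)\to y\in Y$, then $(x_k)$ has a convergent subsequence,
for this implies both that $f|_{X'}$ is closed and that its point-inverses are compact.
Fix metrics on $X$ and $Y$, and pick $x'_k\in X\but A$ with $d(x_k,x'_k)<\frac1k$ and
$d\big(f(x_k),f(x'_k)\big)<\frac1k$.
Then $f(x'_k)\to y$.
Hence the points $x'_k=gf(x'_k)$ have a convergent subsequence: because $g$ is continuous if $y\notin B$,
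and because $g$ is approaching if $y\in B$.
The corresponding subsequence of $(x_k)$ has the same limit.
\end{proof}

\begin{corollary}\label{excisive}
If $H$ satisfies map excision, then every excisive relative homeomorphism $f$ induces an isomorphism on $H$.
\end{corollary}

\begin{proof}
Both the inclusion $j\:(X',\,X'\cap A)\to(X,A)$ and the composition $fj$ are closed relative homeomorphisms.
\end{proof}

\subsection{Sufficiency}\label{sufficiency}

In this subsection $H$ is assumed to satisfy map excision.

\begin{proposition}\label{functor}
To every approaching map of pairs $f\:(X,A)\leadsto(Y,B)$ one can assign a homomorphism
$f_!\:H_n(X,A)\to H_n(Y,B)$ so that $(gf)_!=g_!f_!$, and $(F^\circ)_!=F_*$ for every strict map $F$.
\end{proposition}

\begin{proof}
Let $\Gamma\subset X\x Y$ be the union of the graph of $f$ and $A\x B$.
Let $p$ and $q$ be the projections of the pair $(\Gamma,\,A\x B)$ to $(X,A)$ and to $(Y,B)$.
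Since $f$ is approaching, so is $x\mapsto\big(x,f(x)\big)$; thus $p$ is excisive.
By Corollary \ref{excisive} we may set $f_!=q_*p_*^{-1}$.

Suppose that $u\:(W,D)\to(X,A)$ and $v\:(W,D)\to(Y,B)$ are strict maps such that $fu^\circ=v^\circ$.
Then $(u,v)$ maps $(W,D)$ to $(\Gamma,\,A\x B)$, and therefore
\[f_!u_*=f_!p_*(u,v)_*=q_*(u,v)_*=v_*.\tag{$**$}\]
Taking $u=\id$ and $v=F$, we get $(F^\circ)_!=F_*$.

Given also $g\:(Y,B)\leadsto(Z,C)$, let $D=A\x B\x C$ and
\[W=D\cup\big\{\big(x,f(x),gf(x)\big)\mid x\in X\but A\big\}\subset X\x Y\x Z,\]
and let $u$, $v$, $w$ be the three projections of $(W,D)$.
Applying ($**$) three times, we get $g_!f_!u_*=g_!v_*=w_*=(gf)_!u_*$.
But $u$ is excisive, since $f$ and $gf$ are approaching.
So $u_*$ can be cancelled.
\end{proof}

\begin{proof}[Proof of (1)$\To$(2) in Theorem \ref{main}]
We first express $H_n(X)$ as the homology of a pair on which approaching maps act.
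Given a Z-pair $(M,X)$, let us consider the following triple of subspaces of $M\x I$, each closed in the previous one:
\[T_M=X\x\{0\}\cup(M\but X)\x I,\quad\ T'_M=X\x\{0\}\cup T''_M,\quad\ T''_M=(M\but X)\x\{1\}.\]
The projection $T_M\to M$ is a homotopy equivalence, since $T_M$ deformation retracts onto $M\x\{0\}$.
Its restriction to $T''_M$ is the inclusion $M\but X\to M$, which has homotopy inverse $h_1$.
Hence $H_*(T_M,T''_M)=0$.
Also, $T''_M$ is open and closed in $T'_M$.
So the exact sequence of the triple and the excision axiom yield an isomorphism
\[\theta_M\:H_{n+1}(T_M,T'_M)\xrightarrow{\ \partial\ }H_n(T'_M,T''_M)\simeq H_n(X),\]
which is natural with respect to strict maps $F$ of Z-pairs, acting on the triples by $F\x\id_I$.

Now let $f\:(M,X)\leadsto(N,Y)$ be an approaching map of Z-pairs.
We have $T_M\but T'_M=(M\but X)\x[0,1)$, and $f\x\id_{[0,1)}$ is an approaching map $(T_M,T'_M)\leadsto(T_N,T'_N)$.
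Indeed, the condition holds at the points of $X\x\{0\}$ since $f$ is approaching, and at the points of $T''_M$
since $f$ is continuous.
Let
\[f_\#=\theta_N\,(f\x\id_{[0,1)})_!\,\theta_M^{-1}\:H_n(X)\to H_n(Y).\]
By Proposition \ref{functor} and the naturality of $\theta$, we have $(gf)_\#=g_\#f_\#$, and
$(F^\circ)_\#=\phi_*$ whenever $F$ is a strict extension of $\phi\:X\to Y$.

The rest follows from these two identities.
The end inclusions $i_0,i_1\:(M,X)\to(M\x I,\,X\x I)$ are strict maps of Z-pairs which extend homotopic maps
$X\to X\x I$.
So $(i_0^\circ)_\#=(i_1^\circ)_\#$, and hence $(Gi_0^\circ)_\#=(Gi_1^\circ)_\#$ for every approaching homotopy $G$.
Next, $(J^\circ)_\#=\id$ for every strict extension $J$ of an identity map.
Therefore $f_\#$ depends only on the fine shape morphism represented by $f$.
We obtain a functor on the fine shape category which sends the class of each map $\phi$ to $\phi_*$.
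\end{proof}

\subsection{Necessity}\label{necessity}

In this subsection convex projections are assumed to induce isomorphisms on $H$.
If $p\:Z\to Y$ is a convex projection and $B\subset Y$ is closed, then $p^{-1}(B)\to B$ is a convex projection too.
So by the five lemma
\[p_*\:H_n\big(Z,\,p^{-1}(B)\big)\to H_n(Y,B)\quad\text{is an isomorphism.}\tag{$\dagger$}\]

\begin{lemma}\label{closed}
If a space $X$ is the union of closed subsets $P$ and $Q$, then the inclusion $(P,\,P\cap Q)\to(X,Q)$
induces an isomorphism on $H$.
\end{lemma}

\begin{proof}
Let $Z=P\x\{0\}\cup(P\cap Q)\x I\cup Q\x\{1\}\subset X\x\R$.
The fiber $Z_x$ is $\{0\}$ on the open set $X\but Q$, is $\{1\}$ on the open set $X\but P$, and is $I$ elsewhere.
So $p\:Z\to X$ is a convex projection.
Since $p^{-1}(Q)$ contains all $(x,t)\in Z$ with $t>0$, the excision axiom allows us to remove
$\{(x,t)\in Z\mid t>\frac12\}$ from $\big(Z,\,p^{-1}(Q)\big)$.
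The remaining pair deformation retracts onto $(P,\,P\cap Q)\x\{0\}$.
Thus the map $(P,\,P\cap Q)\to\big(Z,\,p^{-1}(Q)\big)$, $x\mapsto(x,0)$, induces an isomorphism.
Its composition with $p$ is the given inclusion, and ($\dagger$) applies.
\end{proof}

\begin{proof}[Proof of (3)$\To$(1) in Theorem \ref{main}]
Let $f\:(X,A)\to(Y,B)$ be a closed relative homeomorphism.
The closed sets $X'=\Cl(X\but A)$ and $Y'=f(X')$ satisfy $X=X'\cup A$ and $Y=Y'\cup B$.
By Lemma \ref{closed} we may replace $f$ by its restriction $(X',\,X'\cap A)\to(Y',\,Y'\cap B)$.
So by Lemma \ref{perfect} we may assume that $f$ is perfect and surjective.

Let us embed $X$ in a Banach space $E$, and define $Z\subset Y\x E$ by letting $Z_y$ be the closed convex hull
of $f^{-1}(y)$.
It is nonempty, and it is compact by Mazur's theorem.
Since $f$ is closed, for each $\eps>0$ the $\eps$-neighborhood of $f^{-1}(y)$ contains $f^{-1}(y')$ for all $y'$
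sufficiently close to $y$.
This has two consequences.
Firstly, for such $y'$ the closed $\eps$-neighborhood of $Z_y$, being closed and convex, contains $Z_{y'}$.
Thus $p\:Z\to Y$ is a convex projection.
Secondly, the embedding $j\:X\to Z$, $j(x)=\big(f(x),x\big)$, has closed image.
Indeed, if $j(x_k)\to(y,e)$, then the distance from $x_k$ to the compact set $f^{-1}(y)$ tends to zero,
so $e\in f^{-1}(y)$.

Now $f$ is the composition
\[(X,A)\xrightarrow{\ j\ }\big(Z,\,p^{-1}(B)\big)\xrightarrow{\ p\ }(Y,B).\]
For $y\notin B$ the set $f^{-1}(y)$ is a single point, and so equals $Z_y$.
Hence $Z=j(X)\cup p^{-1}(B)$.
Also $j(X)\cap p^{-1}(B)=j(A)$, since $f^{-1}(B)=A$.
Therefore $j_*$ is an isomorphism by Lemma \ref{closed}, and $p_*$ is an isomorphism by ($\dagger$).
\end{proof}

\end{document}
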